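\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}[1][]{\par\noindent{\it proof#1}\hspace{0.3cm}}{\hfill$q.e.d.$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\hspace{0.3cm}}

\begin{document}

\begin{center}
{\bf\LARGE Equifocal families in Riemannian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\vspace{-0.6cm}
\begin{quote}\small
Br\"uck recovered an equifocal family in a simply connected compact symmetric space from one of its focal manifolds. We show that a polar foliation with closed leaves and flat sections on an arbitrary compact Riemannian manifold is determined by any one of its leaves. This remains true for aspherical sections and, under a condition on the walls, for arbitrary sections. The other leaves are partial tubes around the given one. Their fibres are the orbits of a group which we construct from the given leaf alone, unless they have an inhomogeneous factor of Ferus--Karcher--M\"unzner type. For flat sections this exception requires the Coxeter type $\tilde C_2$, and we show that it does occur.
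\end{quote}

\section{Introduction}

A singular Riemannian foliation $\F$ of a complete connected Riemannian manifold $N$ is {\it polar} if every point lies on a {\it section}. By this we mean a complete, totally geodesic, immersed submanifold of dimension $k=\codim\F$ which meets all leaves, always orthogonally. The regular leaves are equifocal, and the singular leaves are their {\it focal manifolds}. Examples are the orbits of polar actions and the isoparametric families of space forms. By Terng and Thorbergsson \cite{TT}, every equifocal submanifold of a simply connected compact symmetric space is a leaf of a polar foliation with closed leaves and flat sections.

A regular leaf determines a polar foliation, since the other leaves are its parallel manifolds \cite{Al,To}. For a singular leaf $M$ this can fail: a point of a round sphere is a leaf of many polar foliations. The missing information is the {\it slice foliation} $\F_p$ induced on a normal space $\bot_pM$. For full focal manifolds in Euclidean space, Heintze, Olmos and Thorbergsson \cite{HOT} identified its leaves with the orbits of the normal holonomy group, and Heintze and Liu \cite{HL} extended this to Hilbert space. Br\"uck \cite{Br} treated flat sections in simply connected symmetric spaces of compact type with the Killing metric. She proved that the equifocal leaves are partial tubes around $M$ whose fibres are orbits of the connected group $G^R_p\subset SO(\bot_pM)$ with Lie algebra generated by
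\[ \tilde R_p(x,y)=\mathrm{pr}_{\bot_pM}\circ R^N(x,y)|\bot_pM,\qquad x,y\in\bot_pM . \]
For later work in symmetric spaces see \cite{Chr,Ly}. In a general manifold one has the slice theorems of \cite{Al,MR} and the reconstruction theorems of \cite{GZ,CM}. In these the slices are part of the given data.

Here we recover the foliation from the pair $(N,M)$ with no symmetry or curvature assumption on $N$. The metric may be flat near $M$, so we replace curvature by a global invariant. For $q\in N$ let $E(q)$ be the set of all $u\in T_qN$ such that the geodesic $t\mapsto\exp(tu)$ meets $M$ orthogonally at $t=1$. Put
\[ H(q):=\mathrm{span}\,E(q),\qquad \Lambda(q):=\{\|u\|\ |\ u\in E(q)\}. \]
The {\it geodesic rank} $\rk M$ is the maximum of $\dim H(q)$ over all $q$ that are not focal points of $M$.

Let $\sigma:\Sigma\to N$ be the universal covering of a section. The singular points in $\Sigma$ form a union of totally geodesic hypersurfaces, the {\it walls}. A {\it vertex} is a point at which $k$ walls meet with linearly independent normals.

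\head{Theorem A}{\it Let $\F$ be a polar foliation with closed leaves of a complete Riemannian manifold $N$. Let $M$ be any leaf and $S=\sigma^{-1}(M)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $N/\F$ is compact and $\Sigma$ is contractible;
\item[(b)] there is a vertex, and no wall contains $S$;
\item[(c)] $\Sigma$ has constant curvature, and no totally geodesic subspace of codimension $2$ contains $S$.
\end{enumerate}
Then $\codim\F=\rk M$. If $\F'$ is any singular Riemannian foliation of $N$ having $M$ as a leaf, then every leaf of $\F'$ lies in a leaf of $\F$, and $\F'=\F$ if the codimensions agree.}
\medskip

In particular, {\it two polar foliations with closed leaves and flat sections on a compact manifold coincide as soon as they have one leaf in common}. Neither half of (b) can be omitted. If $N$ is simply connected and $\Sigma$ has constant curvature, then (c) is also necessary.

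Let $\Gamma_p$ be the path component of the identity in the group
\[ \{g\in O(\bot_pM)\ |\ \Lambda(\exp g\eta)=\Lambda(\exp\eta)\mbox{ for all }\eta\in\bot_pM\}. \]
With $(\|^1_0c)$ denoting normal parallel transport, put
\[ B_\xi:=\{(\|^1_0c)\,g\xi\ |\ g\in\Gamma_p,\ c:[0,1]\to M,\ c(0)=p\},\qquad \xi\in\bot_pM. \]
Both objects depend on $(N,M)$ only. We call a leaf $M$ {\it of Clifford type} if an irreducible factor of $\F_p$ is one of the inhomogeneous foliations of Ferus, Karcher and M\"unzner \cite{FKM}.

\head{Theorem B}{\it Let $\F$ be a polar foliation with closed leaves and $M$ a leaf with $\codim\F=\rk M$, for instance as in Theorem A.
\begin{enumerate}
\item[(i)] If $M$ is not of Clifford type, then $\Gamma_p$ acts polarly, its orbits are the leaves of $\F_p$, and $\exp(B_\xi)$ is the leaf through $\exp\xi$ for every $\xi\in\bot_pM$.
\item[(ii)] If $M$ is of Clifford type, then no regular leaf has the form $\exp(B_\xi)$.
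\item[(iii)] Let the sections be flat and $N/\F$ compact. If $M$ is of Clifford type, then the group generated by the reflections in the walls has a factor of type $\tilde C_2$, and $M$ lies over a corner of angle $\pi/4$ of the corresponding triangle.
\end{enumerate}}

In case (ii) the leaves are still partial tubes around $M$, with the leaves of $\F_p$ as fibres. The exception in (iii) cannot be removed, even for a single Clifford system.

\head{Theorem C}{\it Every Ferus--Karcher--M\"unzner foliation is a slice foliation of a polar foliation of codimension two, with closed leaves and flat sections, on a compact simply connected manifold.}
\medskip

For flat sections $\Gamma_p$ has simpler descriptions. The second of them shows that Theorem B contains the theorem of Br\"uck, and that neither the Killing metric nor simple connectivity is needed there.

\head{Theorem D}{\it Let $N$ be compact and let $\F$ have closed leaves and flat sections.
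\begin{enumerate}
\item[(i)] If $\pi_1(N)$ is finite, then $\Gamma_p$ is the identity component of the group of all orthogonal maps which preserve the set of focal normals in $\bot_pM$.
\item[(ii)] If $N$ is a symmetric space, then no leaf is of Clifford type, and $\Gamma_p$ and $G^R_p$ have the same orbits.
\end{enumerate}}

Section 2 collects the known facts that we use. Theorem A is proved in section 3 and Theorem B in section 4. Section 5 contains the proof of Theorem D, and section 6 the examples of Theorem C.

\section{Preliminaries}

A {\it singular Riemannian foliation} is a partition of $N$ into connected immersed submanifolds with two properties. The smooth vector fields tangent to the leaves span all tangent spaces of the leaves, and a geodesic orthogonal to one leaf is {\it horizontal}, that is, orthogonal to all leaves it meets. We write $L_q$ for the leaf through $q$ and $\pi:N\to N/\F$ for the projection, which is open. The leaves of maximal dimension are {\it regular}. They fill an open dense set, on which $\F$ is locally given by Riemannian submersions. Projectable normal fields are called {\it basic}. We assume $k=\codim\F\ge1$.

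\head{(F1)}Let $\xi$ be a basic normal field along a small open piece $P$ of a regular leaf. Then $\exp\circ\,\xi$ is a submersion of $P$ onto an open subset of a leaf. On a horizontal geodesic through a regular point the singular points are isolated \cite{AT2}.

\head{(F2)}Let $p$ lie on the leaf $M$. The components of the intersections of the leaves with a small slice at $p$, pulled back by $\exp$ and extended by homotheties, form a singular Riemannian foliation $\F_p$ of $\bot_pM$. Its leaves lie in spheres around $0$. Near $0$, the map $\exp|\bot_pM$ extends to a chart $T_pM\times\bot_pM\to N$ in which $\F$ becomes $T_pM\times\F_p$. The squared distance from the plaque through $p$ is smooth near $p$ and constant on plaques. If the leaves are closed, $M$ has a tubular neighbourhood of constant radius $\varepsilon$ which is a union of leaves \cite{Mo,MR}.
\medskip

In the next two statements $\F$ is polar with closed leaves.

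\head{(F3)}$\F_p$ is isoparametric, and its sections are the tangent spaces of the sections of $\F$ through $p$ \cite{Al}. Its leaves are the fibres of a polynomial map. The closed Weyl chambers of the sections cover $\bot_pM$, and each of them meets each leaf exactly once. $\F_p$ is the product of the foliation of a subspace $V_0$ by points and of irreducible foliations of subspaces $V_1,\dots,V_r$, which correspond to the irreducible factors of its Weyl group \cite{PT}.

\head{(F4)}There is a discrete group $W$ of isometries of $\Sigma$ such that $\pi\circ\sigma$ induces an isometry $\Sigma/W\to N/\F$. Thus $\pi\circ\sigma$ is the universal orbifold covering. Consequently, if $q\in L_{\sigma(x)}$, then any section through $q$ is covered by a map $\sigma':\Sigma\to N$ with $\sigma'(x)=q$ and $\pi\circ\sigma'=\pi\circ\sigma$, with prescribed tangent space as in (F3). The walls form a locally finite family, and each is the fixed set of a reflection in $W$. The reflections in the walls through $x$ generate the Weyl group of $\F_{\sigma(x)}$. Each wall has a positive multiplicity, and $\codim L_{\sigma(x)}-k$ is the sum of the multiplicities of the walls through $x$ \cite{Al,To}. If $N$ is compact and simply connected, then $W$ is generated by the reflections in the walls \cite{AT1}.
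\medskip

We call $\F_p$ {\it homogeneous} if its leaves are the orbits of a group of linear maps. Such maps preserve the norm, so they are orthogonal. A product is homogeneous if and only if its factors are.

\head{(F5)}An irreducible factor of $\F_p$ of codimension at least $3$ is homogeneous \cite{Th}. A factor of codimension $1$ consists of concentric spheres. By the classification of isoparametric hypersurfaces in spheres, a factor of codimension $2$ is homogeneous or is one of the foliations of \cite{FKM}, whose Weyl group has type $C_2$ (see \cite{CCJ,Chi,DN,Mi} and the references there).
\medskip

We use (F5) only for Theorem B and Corollary \ref{all}.

\begin{lemma}\label{tangent}
{\rm (i)} If a smooth vector field is tangent to a singular Riemannian foliation on a dense set, then its integral curves stay in leaves.

{\rm (ii)} Let $\F$ be polar. A smooth curve whose velocity is at each time orthogonal to some section stays in a leaf.
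\end{lemma}

\begin{pf}
Let $f$ be the squared distance from the plaque through a point of the curve. Its gradient is normal to the leaves. In (i) the vector field annihilates $f$ on a dense set, hence everywhere. In (ii) the gradient is tangent to each section at the regular points. These are dense in the section, so it is tangent at all points. In both cases $f$ remains zero along the curve.
\end{pf}

\section{The geodesic rank}

\subsection{Uniqueness of the foliation}

The first step does not require sections.

\begin{lemma}\label{sat}
Let $M$ be a leaf of a singular Riemannian foliation $\F$. Then $\dim H\ge\rk M$ on a nonempty open set, and $\rk M\le\codim\F$. Moreover, $\dim H$ is constant along regular leaves.
\end{lemma}

\begin{pf}
Take a nonfocal point $q$ with $\dim H(q)=\rk M$ and a basis of $H(q)$ in $E(q)$. By the inverse function theorem for the normal exponential map, the corresponding geodesics vary smoothly with $q$. This gives the open set. It contains regular points, and $H(q)\subset\bot_qL_q$ for all $q$, so the inequality follows. Finally, extend a vector of $E(q)$ to a basic field along a piece of a regular leaf. By (F1) all the resulting horizontal geodesics end in $M$. So the field takes its values in the sets $E(\cdot)$.
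\end{pf}

\begin{theorem}\label{unique}
Let $\F$ and $\F'$ be singular Riemannian foliations of a complete manifold with a common leaf $M$. Assume that $\F$ has closed leaves and that $\codim\F=\rk M$. Then every leaf of $\F'$ lies in a leaf of $\F$. If $\codim\F'=\codim\F$, then $\F'=\F$.
\end{theorem}

\begin{pf}
By Lemma \ref{sat} there is a nonempty open union $U$ of regular leaves of $\F$ on which $H(q)=\bot_qL_q$. Since $H(q)$ is also normal to the leaf $L'_q$ of $\F'$, we have
\begin{equation}\label{incl} T_qL'_q\subset T_qL_q \end{equation}
on $U$. We extend (\ref{incl}) to an arbitrary $\F'$-regular point $z\notin U$.

A shortest geodesic from $z$ to an $\F$-leaf in $U$ is horizontal for $\F$. By (\ref{incl}) it is horizontal for $\F'$ as well. By (F1) it contains an $\F'$-regular point $q\in U$. Near $q$ choose a smooth function $\varphi$ which is constant on the plaques of $\F$ and whose gradient $\xi$ satisfies $\exp\xi(q)=z$. By (\ref{incl}) the plaques of $\F'$ near $q$ lie in those of $\F$. So $\varphi$ is constant on them too, and $\xi$ is basic for both foliations. By (F1), $\exp\circ\,\xi$ maps a neighbourhood of $q$ in $L'_q$ onto a neighbourhood of $z$ in $L'_z$, and it maps this neighbourhood into $L_z$. Hence (\ref{incl}) holds at $z$.

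Now apply Lemma \ref{tangent}(i) to the vector fields tangent to $\F'$. Their flows connect any two points of a leaf of $\F'$, which gives the first claim. If the codimensions agree, then (\ref{incl}) is an equality on a dense set, and the same lemma gives the reverse inclusion of leaves.
\end{pf}

\subsection{Computation of the rank}

From now on $\F$ is polar with closed leaves. The set $S=\sigma^{-1}(M)$ is an orbit of $W$. For $s\in S$ let $d_s$ be the distance from $s$ in $\Sigma$. Let $\Sigma'$ be the complement of $S$ and of the cut loci of all points of $S$. It has full measure.

\begin{lemma}\label{span}
If the gradients of the functions $d_s$ span $T_x\Sigma$ at one point $x\in\Sigma'$, then $\rk M=k$.
\end{lemma}

\begin{pf}
There are $k$ of these functions which are smooth with independent gradients near $x$. The map $\sigma$ takes geodesics ending in $S$ to geodesics meeting $M$ orthogonally. So $\dim H=k$ on $\sigma(O)$ for a nonempty open set $O\subset\Sigma$ of regular points. By Lemma \ref{sat} the same holds on $\pi^{-1}(\pi\sigma(O))$. This set is open, so by Sard's theorem it contains a nonfocal point.
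\end{pf}

The proof of the next lemma adapts Gromov's argument that a uniformly contractible $k$-manifold has infinite $(k-1)$-width (compare \cite{Gr}).

\begin{lemma}\label{aspherical}
Condition {\rm (a)} implies $\rk M=k$.
\end{lemma}

\begin{pf}
As $W$ acts cocompactly, there is $D>0$ such that every point has distance at most $D$ from $S$. For the same reason $\Sigma$ is uniformly contractible: for every $r$ there is $R$ such that each $r$-ball contracts within the concentric $R$-ball.

Let $K$ be the nerve of the covering by the open balls of radius $2D$ around the points of $S$. It is locally finite and finite dimensional. After division by their sum, the functions $\max(0,2D-d_s)$ define a proper, locally Lipschitz map $\Phi:\Sigma\to K$. Suppose that the hypothesis of Lemma \ref{span} fails. Then $d\Phi$ has rank less than $k$ almost everywhere. By the area formula the closed set $\Phi(\Sigma)$ has $k$-dimensional Hausdorff measure zero.

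If $\dim K\ge k$, we can therefore project the image radially onto the boundary of each simplex of top dimension, from an interior point outside the image. The projection is locally Lipschitz on the image, so the new image is again closed and of measure zero. Repeating this, we obtain a continuous map $\Phi':\Sigma\to K^{(k-1)}$ into the $(k-1)$-skeleton, such that $\Phi'(x)$ lies in the smallest closed simplex containing $\Phi(x)$.

By uniform contractibility, the inclusion of the vertex set $S$ in $\Sigma$ extends, skeleton by skeleton, to a map $\Psi:K^{(k-1)}\to\Sigma$ under which the simplices have images of uniformly bounded diameter. Both $\Phi'$ and $\Psi$ are proper, and $\Psi\circ\Phi'$ has bounded distance from the identity. The same extension procedure, over a triangulation of $\Sigma$ with simplices of diameter at most $1$, gives a homotopy from $\Psi\circ\Phi'$ to the identity with uniformly bounded tracks. This homotopy is proper. So the identity of $H^k_c(\Sigma;\ZZ)\cong\ZZ$ factors through $H^k_c(K^{(k-1)};\ZZ)=0$, a contradiction.
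\end{pf}

\begin{lemma}\label{vertex}
Each of the conditions {\rm (b)} and {\rm (c)} implies $\rk M=k$.
\end{lemma}

\begin{pf}
Assume (b). Choose $k$ walls with independent normals through a vertex, with reflections $r_1,\dots,r_k$, and points $s_j\in S$ with $r_js_j\ne s_j$. Put
\[ f_j:=d_{r_js_j}-d_{s_j}. \]
Since $\Sigma$ is simply connected, the $j$-th wall separates it into two parts, which $r_j$ interchanges. Let $x$ lie strictly on the side of $s_j$. A shortest geodesic from $x$ to $r_js_j$ crosses the wall transversally. Reflecting its final part gives a path to $s_j$ of the same length which has a corner. Hence $f_j(x)>0$. Likewise $f_j<0$ on the other side.

Using the exponential map at the vertex, choose coordinates $y_1,\dots,y_k$ in which the $j$-th wall is $\{y_j=0\}$ and $f_j$ has the sign of $y_j$. For a small cube $[-\delta,\delta]^k$ there is $c>0$ with $\pm f_j\ge c$ on the face $y_j=\pm\delta$. By the Poincar\'e--Miranda theorem, the image of the cube under the Lipschitz map $f=(f_1,\dots,f_k)$ contains $[-c,c]^k$. By the area formula $df$ is invertible on a set of positive measure. This set meets $\Sigma'$, so Lemma \ref{span} applies.

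Assume (c), and let $T$ be the smallest totally geodesic subspace containing $S$. (In the sphere, subspaces are great subspheres.) Then $\dim T\ge k-1$. Choose $x\in\Sigma'$, outside $T$ if $T\ne\Sigma$. If the gradients at $x$ did not span, then $S$, and hence $T$, would lie in a totally geodesic hypersurface through $x$. This is impossible.
\end{pf}

Together with Theorem \ref{unique} these lemmas prove Theorem A.

\head{Remark}The foliation of the round sphere $S^2$ by points has no walls and no vertex. It shares a leaf with the foliation by circles of latitude. The suspension of an isoparametric family of hypersurfaces of $S^{n-1}$ with at least two principal curvatures has a vertex. It shares a point leaf $M$ with the coarser foliation of $S^n$ by distance spheres, and here every wall contains $S$. So both parts of (b) are needed.

\head{Remark}Let $N$ be simply connected, let $\Sigma$ have constant curvature, and let $T$ have codimension $e\ge2$. The orbits of the group $SO(e)$ of rotations around $T$ form a $W$-invariant polar foliation of $\Sigma$. The group $W$ acts on $\Sigma/SO(e)$ through its action on $T$. This action is discrete, because it preserves the discrete spanning set $S$. By \cite[section 2.5]{Ly}, the fibres of $N\to(\Sigma/SO(e))/W$ form a polar foliation. It is strictly coarser than $\F$ and has $M$ as a leaf. So (c) is necessary in this situation.

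\section{The tube $\exp(B_\xi)$}

We fix $p\in M$ and choose $\sigma$ and $o\in\Sigma$ with $\sigma(o)=p$. We regard $\fa:=T_o\Sigma$ as a subspace of $\bot_pM$ and fix a closed Weyl chamber $C\subset\fa$. Let $\kappa:\bot_pM\to C$ be the continuous map which sends $\eta$ to the point of $C$ on its leaf $\F_p(\eta)$.

\subsection{Partial tubes}

The following lemma is a global form of the slice theorem (compare \cite{Al,MR}). Let $D_\xi\subset\bot M$ be the union of all parallel translates of $\F_p(\xi)$ along curves in $M$.

\begin{lemma}\label{tube}
$\exp(D_\xi)=L_{\exp\xi}$ for every $\xi\in\bot_pM$.
\end{lemma}

\begin{pf}
Let $\eta(t)$ be either a curve in a leaf of $\F_p$ or a parallel normal field along a curve in $M$. For fixed $t$ choose a section tangent to $\eta(t)$, and let $J$ be the Jacobi field of the variation $\exp(s\eta(t))$. In the first case $J(0)=0$ and $J'(0)=\dot\eta(t)$. In the second case $J(0)$ and $J'(0)$ are tangent to $M$. So both initial values are orthogonal to the section. As the section is totally geodesic, $J$ stays orthogonal to it. Lemma \ref{tangent}(ii) gives $\exp(D_\xi)\subset L_{\exp\xi}$.

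For the converse let first $\|\xi\|<\varepsilon$. The preimage $\hat L$ of $L_{\exp\xi}$ in the $\varepsilon$-disc bundle is connected, and we have just seen that it is invariant under parallel transport. Join $\xi$ to $\eta\in\hat L$ by a path in $\hat L$, and transport each point of the path back to $p$ along the curve of foot points. The result is a path in $\hat L\cap\bot_pM$ starting at $\xi$, hence in $\F_p(\xi)$. So $\eta\in D_\xi$.

Now let $\xi$ be arbitrary and $q\in L_{\exp\xi}$. We may assume $\xi\in\fa$. Take $\sigma'$ as in (F4) with $\sigma'(\exp_o\xi)=q$, and put $\eta:=\sigma'_*\xi\in\bot M$. Then $\exp\eta=q$, and $\exp(s\eta)$ and $\exp(s\xi)$ lie on the same leaf for all $s$. For small $s>0$ we get $s\eta\in D_{s\xi}=sD_\xi$.
\end{pf}

\subsection{The group $\Gamma_p$}

\begin{lemma}\label{lengths}
$\Lambda$ is constant along the leaves. If $\rk M=k$, there is a nonempty open union $U$ of leaves with the following property: a continuous path which starts in $U$ and along which $\Lambda$ is constant stays in one leaf.
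\end{lemma}

\begin{pf}
Let $q\in L_{\sigma(x)}$. Each vector of $E(q)$ is normal to $L_q$, hence tangent to a section. By (F4), $\Lambda(q)$ is therefore the set of lengths of all geodesics in $\Sigma$ from $x$ to $S$. This proves the first claim. It also shows that $\Lambda(q)$ has measure zero. Indeed, $S$ is countable, and the squared lengths of the geodesics between two points are critical values of the energy on finite dimensional manifolds of broken geodesics, so Sard's theorem applies.

Let $\rk M=k$. The proof of Lemma \ref{sat} gives $k$ smooth families of geodesics over an open subset of $N$. Their lengths are smooth functions with independent horizontal gradients. Restricting them to a section, we get an open set $O\subset\Sigma$ and coordinates $h_1,\dots,h_k$ on $O$ with $h_j(x)\in\Lambda(\sigma(x))$. After shrinking $O$ we may assume that it projects injectively to $\Sigma/W$. Put $U:=\pi^{-1}(\pi\sigma(O))$.

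As long as a path runs in $U$, it projects to a continuous path $x(t)$ in $O$. If $\Lambda$ is constant along it, each $h_j(x(t))$ takes its values in a fixed set of measure zero and is therefore constant. So the set of times at which the path lies on its initial leaf is open. It is also closed.
\end{pf}

Let $A_p$ be the identity component of the compact group of all orthogonal maps which preserve each leaf of $\F_p$.

\begin{lemma}\label{group}
If $\rk M=k$, then $\Gamma_p=A_p$.
\end{lemma}

\begin{pf}
Lemmas \ref{tube} and \ref{lengths} give $A_p\subset\Gamma_p$. Let $\Omega$ be the set of all $\eta\in\bot_pM$ such that $\exp\eta\in U$ and $\kappa(\eta)$ is a regular point of $\exp_o:\fa\to\Sigma$. This set is open. It is not empty, since $\exp_o$ is surjective, commutes with the Weyl group of $\F_p$, and has a regular value in $\sigma^{-1}(U)$.

Let $g_t$ be a path in $\Gamma_p$ with $g_0=\mathrm{Id}$, and let $\eta\in\Omega$. By Lemma \ref{lengths} the path $\exp(g_t\eta)$ stays in one leaf. By Lemma \ref{tube} the path $\exp_o\kappa(g_t\eta)$ then stays in one $W$-orbit, so it is constant. As $\exp_o$ is injective near $\kappa(\eta)$, the path $\kappa(g_t\eta)$ is constant too.

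Let $F$ be a polynomial map whose fibres are the leaves of $\F_p$. We have shown $F\circ g_t=F$ on $\Omega$. Hence this holds everywhere, and $g_t\in A_p$.
\end{pf}

\subsection{Homogeneous fibres}

\begin{lemma}\label{trans}
A subgroup of $A_p$ which is transitive on one regular leaf of $\F_p$ is transitive on all leaves.
\end{lemma}

\begin{pf}
Each point of the regular leaf lies in exactly one closed Weyl chamber, and each chamber contains such a point. So the subgroup permutes the chambers transitively. The claim follows from (F3).
\end{pf}

\begin{pf}[ of Theorem B]
(i) By (F5), $\F_p$ is homogeneous. So its leaves are the orbits of $A_p=\Gamma_p$. Then $B_\xi=D_\xi$, and Lemma \ref{tube} applies.

(ii) Let $\exp\xi$ be regular. Then $\xi$ is regular for $\F_p$ by (F1), and Lemma \ref{trans} gives $\dim\Gamma_p\xi<\dim\F_p(\xi)$. By Lemma \ref{tube} the normal holonomy group preserves $\Lambda\circ\exp$. So the reduced holonomy group, which has countable index, lies in $\Gamma_p$. Hence $B_\xi$ is a countable union of submanifolds of dimension $\dim M+\dim\Gamma_p\xi$. This is less than $\dim L_{\exp\xi}$.

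(iii) We first observe that, for small $\eta\in\bot_pM$,
\begin{equation}\label{slice}
\F_{\exp\eta}\mbox{ is linearly isomorphic to the slice foliation of $\F_p$ at $\eta$.}
\end{equation}
Indeed, by (F2) the foliation $T_qL_q\times\F_q$ of $T_qN$ is the limit of the rescalings of $\F$ around $q$. So it is respected by the differential of a foliated diffeomorphism. We apply this to the chart of (F2) at the point $q=\exp\eta$ and divide by $T_qL_q$.

The reflections in the walls generate a normal subgroup of $W$, which is a product of irreducible finite and affine reflection groups. There are no finite factors. Otherwise their common fixed set would be a proper affine subspace invariant under the cocompact group $W$. Choose an alcove whose closure contains $o$. An inhomogeneous factor $V_i$ of $\F_p$ has type $C_2$. It corresponds to two walls of the alcove which pass through $o$ and meet at the angle $\pi/4$.

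Suppose that their component of the Coxeter diagram is not $\tilde C_2$. Then it is $\tilde B_n$ or $\tilde C_n$ with $n\ge3$, or $\tilde F_4$. In each case there is a third wall which forms a diagram of type $B_3$ with them. Let $Z$ be the open face of codimension $2$ on the first two walls, and $o'$ a point of the open face of codimension $3$ on all three. Both $o$ and $o'$ lie in the closure of $Z$.

By \cite{Th}, $\F_{\sigma(o')}$ is homogeneous. By (\ref{slice}) at $\sigma(o')$, so is $\F_{\sigma(x)}$ for $x\in Z$ near $o'$. Moving within $Z$ corresponds to $\eta\in V_0$ in (\ref{slice}), so the linear isomorphism type of $\F_{\sigma(x)}$ is locally constant on $Z$. Hence $\F_{\sigma(x)}$ is homogeneous for all $x\in Z$. But for $x=\exp_o\eta\in Z$ near $o$, the $V_i$-component of $\eta$ vanishes. So the slice foliation of $\F_p$ at $\eta$ has the inhomogeneous factor $V_i$. This contradicts (\ref{slice}).
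\end{pf}

\section{Focal structure and curvature}

In this section $N$ is compact and the sections are flat. We identify $\Sigma$ with $\fa$. By Bieberbach's theorem the walls fall into finitely many classes of parallel hyperplanes, each invariant under a lattice of translations. For each class we choose a unit normal $\beta$. We call $\eta\in\bot_pM$ {\it generic} if $\langle\beta,\kappa(\eta)\rangle\ne0$ for all $\beta$. The generic vectors form an open dense union of regular leaves of $\F_p$. The next lemma is a known form of variational completeness (compare \cite{LT}).

\begin{lemma}\label{focal}
Let $\eta$ be regular for $\F_p$ and $t>0$. The multiplicity of $t\eta$ as a focal normal of $M$ is the sum of the multiplicities of the walls through $t\kappa(\eta)$.
\end{lemma}

\begin{pf}
The $M$-Jacobi fields along $\exp(t\eta)$ split into a $k$-dimensional space of fields tangent to the section and a space of fields normal to it. The former are $t$ times a parallel field, so they do not vanish again. The latter are the variation fields of curves in $D_\eta$. For small $\delta>0$ the leaf $\exp(\delta D_\eta)$ is regular. Along it, the velocity field of our geodesics is a multiple of the gradient of the distance from $M$, hence basic. By (F1) the values of the normal fields at time $t$ span the tangent space of $L_{\exp t\eta}$. So the multiplicity is $\codim L_{\exp t\eta}-k$, and (F4) applies.
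\end{pf}

\begin{pf}[ of Theorem D\,{\rm (i)}]
By Theorem A and Lemma \ref{group} we have $\Gamma_p=A_p$. This group preserves the regular focal normals by Lemma \ref{focal}. By the Morse index theorem these are dense in the closed set of all focal normals.

Conversely, let $g_s$ be a path of orthogonal maps which preserve the focal normals, with $g_0=\mathrm{Id}$. Let $\eta$ be generic and $v(s):=\kappa(g_s\eta)$. Write the walls not through $0$ as $\{\langle n_j,\cdot\rangle=1\}$. By (F4), applied to the compact universal covering of $N$, the normals $\beta$ span $\fa$. Each class has walls on both sides of $0$. So the $n_j$ with $\langle n_j,v(0)\rangle>0$ contain a basis of $\fa$.

Let $n_j$ belong to this basis. While $v(s)$ is close to $v(0)$, Lemma \ref{focal} shows that $\eta/\langle n_j,v(s)\rangle$ is a focal normal. The focal normals on a ray are discrete, so $\langle n_j,v(s)\rangle$ is locally constant. Hence $v(s)=v(0)$ for all $s$. As generic vectors are dense, $g_s\in A_p$.
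\end{pf}

Now let $N$ be symmetric. Then its curvature is nonnegative, and $\langle R^N(x,y)x,y\rangle=0$ implies $R^N(x,y)=0$. We read the curvature off the density of the focal points. A related use of the index appears in \cite{LR}.

\begin{lemma}\label{commutant}
If $\eta\in\fa$ is generic, then $\{y\in\bot_pM\ |\ R^N(\eta,y)=0\}=\fa$.
\end{lemma}

\begin{pf}
Since the section is flat, $\fa$ is contained in the left side. For $v\in\bot_pM$ let $\rho(v)$ be the trace of the square root of the Jacobi operator $R^N(\cdot,v)v$ on $T_pN$. Counted with multiplicity, the geodesic $\exp(tv)$, $0<t\le T$, carries $T\rho(v)/\pi+O(1)$ conjugate points. By the Morse index theorem the number of focal points of $M$ differs from this by a bounded amount. By Lemma \ref{focal} and continuity, $\rho$ is therefore constant on the leaves of $\F_p$, and there are numbers $c_\beta>0$ with
\begin{equation}\label{rho}
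\rho(v)=\sum_\beta c_\beta\,|\langle\beta,v\rangle|\qquad\mbox{for }v\in\fa.
\end{equation}
Near $\eta$ we have $\rho|\fa=\langle n,\cdot\rangle$ with $n=\sum c_\beta\,\mathrm{sgn}\langle\beta,\eta\rangle\,\beta$. So $\rho$ is smooth near $\eta$ in $\bot_pM$, and its gradient along $\F_p(\eta)$ is the parallel normal field through $n$. The Hessian of $\rho$ at $\eta$ therefore vanishes on $\fa$. On $T_\eta\F_p(\eta)$ it is minus the shape operator of this isoparametric submanifold in the direction $n$. Its eigenvalues there are $\langle\beta,n\rangle/\langle\beta,\eta\rangle$, where $\beta^\bot$ runs through the walls through $0$ (see \cite{PT}).

Let $r$ be the reflection in such a wall. It changes the sign of $\langle\beta,\eta\rangle$, so (\ref{rho}) gives
\[ \langle n,r\eta\rangle<\rho(r\eta)=\rho(\eta)=\langle n,\eta\rangle . \]
This says that $\langle\beta,n\rangle\langle\beta,\eta\rangle>0$. Thus the Hessian is positive semidefinite with kernel $\fa$.

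Finally let $R^N(\eta,y)=0$. On an abelian subspace $\rho$ is a sum of absolute values of roots. So $t\mapsto\rho(\eta+ty)$ is piecewise linear. As it is smooth near $0$, its second derivative vanishes there. Hence $y\in\fa$.
\end{pf}

\begin{pf}[ of Theorem D\,{\rm (ii)}]
We now argue as in \cite{Br}. Let $\eta$ be generic, and let $\fa$ be the section containing it. A vector $y\in\bot_pM$ is orthogonal to all $\tilde R_p(x,x')\eta$ if and only if $\langle R^N(\eta,y)x,x'\rangle=0$ for all $x,x'\in\bot_pM$. Taking $x=\eta$ and $x'=y$, we see that this is equivalent to $R^N(\eta,y)=0$. By Lemma \ref{commutant} the vectors $\tilde R_p(x,x')\eta$ therefore span $\fa^\bot=T_\eta\F_p(\eta)$. By Lemma \ref{tangent}(i) we get $G^R_p\subset A_p=\Gamma_p$. The orbits of $G^R_p$ in a generic leaf are open, so the group is transitive on it. By Lemma \ref{trans} it is transitive on all leaves.
\end{pf}

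\section{Families with inhomogeneous fibres}

We recall the construction of \cite{FKM}. Let $P_0,\dots,P_m$ be symmetric endomorphisms of $V=\RR^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}\mathrm{Id}$, where $m\ge1$ and $l\ge m+2$. Let $\PP$ be their span, with the $P_i$ as an orthonormal basis, and put
\[ \mu(x):=\sum_i\langle P_ix,x\rangle P_i\in\PP . \]
The Ferus--Karcher--M\"unzner foliation of $V$ consists of the level sets of $(\|x\|^2,\|\mu(x)\|^2)$. One of its two focal manifolds in the unit sphere is $M_+=\{\|x\|=1,\ \mu(x)=0\}$. It is connected, and its normal space in $V$ is $\RR x\oplus\PP x$. The other one has codimension $l-m$ in the sphere.

A unit vector $P\in\PP$ is an involution. Its eigenspaces $E_\pm(P)$ have dimension $l$ and are interchanged by every $Q\in\PP$ orthogonal to $P$. If $x=x_++x_-$ is the corresponding decomposition, then
\begin{equation}\label{mu}
\langle\mu(x),P\rangle=\|x_+\|^2-\|x_-\|^2,\qquad\langle\mu(x),Q\rangle=2\langle Qx_+,x_-\rangle .
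\end{equation}
For a unit vector $y\in E_\pm(P)$ put $D(y):=E_\mp(P)\cap(\PP y)^\bot$. This space has dimension $l-m\ge2$. A {\it $P$-pair} is a pair of unit vectors $y\in E_+(P)$ and $z\in D(y)$. By (\ref{mu}), $x$ lies in the span of a $P$-pair whenever $\mu(x)\in\RR P$.

We define, with the induced metric,
\[ N:=\{X=(x,x')\in V\oplus V\ |\ \|x\|^2+\|x'\|^2=1,\ \mu(x)+\mu(x')=0\}. \]
This is the focal manifold $M_+$ of the system $P_i\oplus P_i$. It is compact, connected and of dimension $4l-m-2$. It is a deformation retract of the complement in $S^{4l-1}$ of the other focal manifold, which has codimension $2l-m\ge3$. So $N$ is simply connected. Let $\F$ be the partition of $N$ into the common level sets of
\[ a(X):=\|x\|^2,\qquad b(X):=\|\mu(x)\|^2 . \]
For $m=1$ this is the lift to the Stiefel manifold of a Hermann action on a Grassmannian of $2$-planes. Lifts of polar actions to principal bundles are studied in \cite{Mu}.

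\begin{lemma}\label{fol}
The level sets are connected closed submanifolds, and their tangent spaces are spanned by smooth vector fields tangent to all level sets.
\end{lemma}

\begin{pf}
On the open set $\{b>0\}$ put $P:=\mu(x)/\|\mu(x)\|$. By (\ref{mu}), $x_+$ and $x'_-$ do not vanish. Let $y$ and $z'$ be their directions. Then
\[ x_-\in D(y),\quad x'_+\in D(z'),\quad \|x_+\|^2=\tfrac12-\|x'_+\|^2,\quad \|x'_-\|^2=\tfrac12-\|x_-\|^2 . \]
This identifies $\{b>0\}$ with the disc bundle $\|x_-\|^2+\|x'_+\|^2<\frac12$ in the vector bundle $D(y)\oplus D(z')$ over the connected manifold of all triples $(P,y,z')$. The level sets are obtained by fixing $\|x_-\|$ and $\|x'_+\|$. So the claims hold on this set.

The level sets with $b=0$ are the connected manifolds $\sqrt a\,M_+\times\sqrt{1-a}\,M_+$. At a point of one of them we may assume $x'\ne0$, by symmetry. Then $x',P_0x',\dots,P_mx'$ are linearly independent, so the map $N\to V$, $X\mapsto x$, is a submersion nearby. There $\F$ is the preimage of the Ferus--Karcher--M\"unzner foliation, and the required vector fields are obtained by lifting.
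\end{pf}

For two $P$-pairs $(y,z)$ and $(y',z')$ with the same $P$, consider the flat torus
\[ \tau(s,t):=\tfrac1{\sqrt2}\,(\cos s\;y+\cos t\;z,\ \sin s\;y'+\sin t\;z'). \]

\begin{lemma}\label{tori}
$\F$ is a polar foliation of $N$, and these tori are its sections.
\end{lemma}

\begin{pf}
By (\ref{mu}) the torus lies in $N$, and on it
\begin{equation}\label{ab}
a=\tfrac12(\cos^2s+\cos^2t),\qquad \mu(x)=\tfrac12(\cos^2s-\cos^2t)\,P .
\end{equation}
At $X=\tau(s,t)$ we have $\tau_{ss}=-\frac12(X+PX)$, $\tau_{tt}=-\frac12(X-PX)$ and $\tau_{st}=0$. These vectors are normal to $N$, so the torus is totally geodesic.

Given any $X\in N$, choose $P$ with $\mu(x)\in\RR P$. Then $x$ and $x'$ lie in spans of $P$-pairs, and $\|x_\pm\|^2+\|x'_\pm\|^2=\frac12$. So $X$ lies on one of the tori, with $s,t\in[0,\pi/2]$. By (\ref{ab}) every torus meets every level set.

The Euclidean gradients of $a$ and $b$ are $2(x,0)$ and $4(\mu(x)x,0)$. They lie in the span of $(y,0),(z,0),(0,y'),(0,z')$, which is also the span of $\tau_s,\tau_t,X,PX$. So the gradients in $N$ are tangent to the torus. By (\ref{ab}) they span its tangent plane on a dense subset. By Lemma \ref{fol} and continuity the torus is orthogonal to all level sets.

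It remains to show that every vector normal to a level set at $X$ is tangent to one of the tori. For this it suffices that their tangent planes at $X$ fill a linear space whose dimension is the codimension of the level set. There are three cases.

\begin{enumerate}
\item Let $b>0$, and take $P,y,z'$ as in Lemma \ref{fol}. If $x'_+\ne0$, then $\tau_s$ is determined. Otherwise $\sqrt2\,\tau_s=(0,y')$, where $y'$ is any unit vector of $D(z')$. Likewise $\tau_t$ is determined if $x_-\neq0$, and otherwise $\sqrt2\,\tau_t=-(z,0)$, where $z$ is any unit vector of $D(y)$. The two choices are independent. Each contributes $1$ or $l-m$ to the dimension, exactly as it does to the codimension.
\item Let $b=0$ and $0<a<1$. Then $s=t$, and $P$ is arbitrary. The plane is spanned by $Y=(-\tan s\;x,\cot s\;x')$ and $PY$. These planes fill $\RR Y\oplus\PP Y$, whose dimension is $m+2=\dim N-2\dim M_+$.
\item Let $a=0$; the case $a=1$ is symmetric. Then $s=t=\pi/2$, and both $P$ and the $P$-pair $(y,z)$ are arbitrary. The plane is spanned by $(y,0)$ and $(z,0)$. These planes fill $V\oplus0$, whose dimension is $2l=\dim N-\dim M_+$.
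\end{enumerate}
Hence a geodesic orthogonal to one level set runs in a torus and is orthogonal to all of them.
\end{pf}

\begin{pf}[ of Theorem C]
Let $M=\{0\}\times M_+$ and $p\in M$, so that $\bot_pM=V$. Write $w\in V$ as $w=uy+vz$ with a $P$-pair $(y,z)$. By case 3 above,
\[ \exp_pw=\tau(\tfrac\pi2-\sqrt2\,u,\ \tfrac\pi2-\sqrt2\,v). \]
By (\ref{ab}), two small vectors are mapped to the same leaf if and only if they have the same unordered pair $\{u^2,v^2\}$. Now $\|w\|^2=u^2+v^2$ and $\|\mu(w)\|^2=(u^2-v^2)^2$. So $\F_p$ is the given Ferus--Karcher--M\"unzner foliation.
\end{pf}

The leaf space is the triangle $0\le s\le t\le\pi/2$, which has type $\tilde C_2$. The inhomogeneous family with $(m,l)=(3,8)$ gives a leaf of Clifford type in a manifold of dimension $27$.

\begin{corollary}\label{all}
Every isoparametric foliation of a Euclidean space which has the origin as a leaf is a slice foliation of a polar foliation with flat sections on a compact simply connected manifold.
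\end{corollary}

\begin{pf}
We take products, using (F5). Inhomogeneous irreducible factors are covered by Theorem C. By \cite{Da}, the homogeneous ones occur at the fixed point of the isotropy action on a compact simply connected symmetric space. A line foliated by points occurs at a regular circle of latitude in $S^2$.
\end{pf}

\head{Open questions:}
\begin{enumerate}
\item For sections of nonconstant curvature, the conditions of Theorem A are only sufficient. Let $N$ be compact and $\rk M<\codim\F$. Is $M$ then always a leaf of a strictly coarser singular Riemannian foliation?
\item Can a leaf of a polar foliation of a compact manifold be of Clifford type if $R^N(x,y)=0$ for all $x,y$ tangent to a common section, as is the case for flat sections in compact symmetric spaces?
\end{enumerate}

\end{document}
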